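\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\sz}[1]{\lVert #1\rVert}

\title{The Exact-Repair Tradeoff of Nonlinear Storage Codes with Linear Helpers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A file of size $B$ is spread over $n$ nodes, each of capacity $\alpha$. Any $k$ nodes must suffice to \textit{reconstruct} the file, and any $d$ nodes, sending $\beta$ bits each, must suffice to \textit{regenerate} an exact copy of a failed node. Elyasi and Mohajer conjectured that their cascade codes attain the best tradeoff between $\alpha$ and $\beta$.

We prove the conjecture for all $n>d\geq k$, and for the entire tradeoff curve, under one assumption: what a helper sends is a linear function of what it stores, over a field or over any finite abelian group. The encoder, the set of codewords and all decoders may be nonlinear. We also obtain a strong converse: above the tradeoff, the probability of success decays exponentially in the excess file size.

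The proof has two parts. The first is an inequality for the whole system, and holds for every code. The second concerns the messages that leave a single node, and is the only part that needs linearity. We do not settle the conjecture for nonlinear helper functions. For these we bound any possible gain by a quantity that is computed node by node.
\end{abstract}

\section{Introduction}

Suppose that a file of $B$ bits is encoded into $n$ pieces of $\alpha$ bits, one per storage node. Every set of $k$ nodes has to determine the file. A failed node is replaced by contacting $d\geq k$ helpers and downloading $\beta$ bits from each. Throughout, we write
\[ s=d-k,\qquad r=d-k+1 . \]
Dimakis et al.~\cite{dimakis} showed that
\begin{equation}\label{eq:cutset}
B\leq\sum_{i=0}^{k-1}\min\{\alpha,(d-i)\beta\},
\end{equation}
and that this is achievable if the replacement is allowed to differ from the failed node. Shah, Rashmi, Kumar and Ramchandran~\cite{source} asked how much bandwidth is needed when the replacement must be an \textit{exact} copy. They studied the minimum storage point $\alpha=B/k$, where they gave explicit codes and showed that interference alignment is necessary. Both extreme points of (\ref{eq:cutset}) are now known to be achievable with exact repair~\cite{pm,cadambe,yebarg}. The interior is in general not achievable~\cite{interior,tian433}, and the true tradeoff there is our subject.

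The best known constructions are the cascade codes of Elyasi and Mohajer~\cite{cascade} and the codes of Duursma, Li and Wang~\cite{moulin}. By~\cite[Theorem~1]{cascade}, for every $n>d\geq k$ and every \textit{mode} $\nu\in\{1,\ldots,k\}$, there is a linear code over any large enough field whose parameters, in field symbols, are
\begin{equation}\label{eq:corner}
\begin{split}
\alpha_\nu&=\sum_{p=0}^{\nu}s^{\nu-p}\binom kp,\qquad
\beta_\nu=\sum_{p=1}^{\nu}s^{\nu-p}\binom{k-1}{p-1},\\
B_\nu&=k\alpha_\nu-\binom{k}{\nu+1}.
\end{split}
\end{equation}
Here $0^0=1$. It is conjectured in~\cite{cascade} that these codes, with space sharing, are optimal.

We consider the following model. Node $i$ stores an element $W_i$ of a finite abelian group $\Gamma_i$ with $\log|\Gamma_i|\leq\alpha$. The code is an \textit{arbitrary} subset $\mathcal C\subseteq\Gamma_1\times\cdots\times\Gamma_n$, and $B=\log|\mathcal C|$. Logarithms are to base two. The code has \textit{linear helpers} if each repair message is the image of $W_i$ under a group homomorphism that takes at most $2^\beta$ values. The homomorphism may depend on the failed node and on the set of helpers. Reconstruction and regeneration may use any functions.

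The model contains all linear codes over finite fields and finite rings. It also contains all codes, linear or not, in which helpers forward stored symbols without computation.

\begin{thm}\label{thm:main}
Let $n>d\geq k\geq1$. A pair $(\alpha/B,\beta/B)$ lies in the closure of the set achieved by exact-repair codes with linear helpers if and only if it is, in both coordinates, at least some convex combination of the points
\[ (\alpha_\nu/B_\nu,\ \beta_\nu/B_\nu),\qquad \nu=1,\ldots,k . \]
\end{thm}

For $k=d$ the tradeoff is known. It was found for linear codes in~\cite{pk,emt,duursma}, and is attained by layered and determinant codes~\cite{layered,determinant}. Tian~\cite{tian26} recently proved the converse for $k=d$ and arbitrary codes. For $d>k$, the bounds of~\cite{duursma14,mt,sasidharan} improve on (\ref{eq:cutset}) and are tight in special cases such as $k=3$, $d=n-1$. We know of no published converse that matches (\ref{eq:corner}) in general, even for linear codes. Theorem~\ref{thm:main} falls short of the full conjecture in one respect: it does not cover nonlinear helper functions.

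Our argument builds on earlier ideas. Inequality (\ref{eq:ordered}) below is Duursma's ordered repair bound~\cite{duursma}, in the conditional form used by Tian~\cite{tian26}. Applying it once per level goes back to Prakash and Krishnan~\cite{pk}. Lemma~\ref{lem:bl} is the Brascamp--Lieb inequality for finite abelian groups~\cite{christ,bj}. The new steps concern the $r$ helpers that lie outside a set of $k$ nodes, and the single-node inequality of Lemma~\ref{lem:local}.

Section~\ref{sec:view} introduces the quantities used in the proof, and Section~\ref{sec:corner} evaluates their counterparts at the points (\ref{eq:corner}). Section~\ref{sec:nec} establishes two necessary properties of a code. These are combined in Section~\ref{sec:non} to prove Theorem~\ref{thm:main}. Section~\ref{sec:general} treats arbitrary helper functions.

\section{Subgroup Viewpoint for Linear Helpers}\label{sec:view}

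For the converse we keep only $d+1=k+r$ of the nodes, so that each is repaired by all the others. Let $(W_i)$ be a uniformly random codeword, and let $S_{im}$ be the message from node $i$ to node $m$. We write $[t]=\{1,\ldots,t\}$, $x_+=\max\{x,0\}$, and $\sz G=\log|G|$ for a finite group $G$.

Let $V_i$ be the character group of $\Gamma_i$. To \textit{observe} a subgroup $G\subseteq V_i$ is to learn the values of its characters at $W_i$. This observation takes at most $2^{\sz G}$ values. The message $S_{im}$ is the observation of a subgroup $M_{im}\subseteq V_i$, namely the annihilator of the kernel of the helper map. Over a field, the reader may think of $V_i$ as the space of linear functionals on the node, and of $\sz\cdot$ as dimension.

If $Z$ is the observation of $G$, then $(Z,S_{im})$ is the observation of $G+M_{im}$. Therefore
\begin{equation}\label{eq:observe}
H(S_{im}\mid Z)\leq\sz{M_{im}}-\sz{M_{im}\cap G}.
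\end{equation}

For a set $A$ of nodes with $i\notin A$, and an integer $j\geq0$, define
\begin{equation}\label{eq:N}
N^{(i)}(A,j)=\max_{G\subseteq V_i}\Big\{\sum_{m\in A}\sz{G\cap M_{im}}-j\sz G\Big\}.
\end{equation}
This measures how much of node $i$ is sent to more than $j$ members of $A$. It is nonnegative, and it vanishes for $j\geq|A|$.

\begin{lem}\label{lem:bl}
For any finite random variable $Y$ jointly distributed with $W_i$,
\begin{multline*}
jH(W_i\mid Y)-\sum_{m\in A}H(S_{im}\mid Y)\\
\leq N^{(i)}(A,j)+j\sz{V_i}-\sum_{m\in A}\sz{M_{im}} .
\end{multline*}
\end{lem}
\begin{IEEEproof}
Let $\pi_m$ be the helper maps. For a random element $X$ of $\Gamma_i$, put $f(X)=jH(X)-\sum_{m\in A}H(\pi_mX)$. Let $f^*$ be the maximum of $f$ over all distributions. The left side of the lemma is an average of values of $f$, so it is at most $f^*$.

Let $X,X'$ be independent maximizers and let $X''=X+X'$. Then
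\begin{align*}
H(X)+H(X')&=H(X'')+H(X\mid X''),\\
H(\pi_mX)+H(\pi_mX')&\geq H(\pi_mX'')+H(\pi_mX\mid X'').
\end{align*}
Hence $2f^*\leq f(X'')+f^*$, so $X''$ is also a maximizer. Translate $X$ so that $0$ lies in its support. Sums of independent copies of $X$ then converge to the uniform distribution on a subgroup $L$, and by continuity this distribution is a maximizer.

Let $G$ be the annihilator of $L$. Then $\sz L=\sz{V_i}-\sz G$ and $\sz{\pi_mL}=\sz{M_{im}}-\sz{M_{im}\cap G}$. The claim follows from (\ref{eq:N}).
\end{IEEEproof}

We now average over the nodes. Until the end of the proof of Theorem~\ref{thm:edges}, $\alpha$ denotes the average of $\sz{V_i}$ and $\beta$ the average of $\sz{M_{im}}$. For $0\leq t\leq k$, let $N_t(j)$ be the average of $N^{(i)}(A,j)$ over all pairs $(i,A)$ with $|A|=t$ and $i\notin A$. Put
\begin{equation}\label{eq:Tc}
T_j=\sum_{t=0}^{k-1}N_t(j),\qquad c_j=jB-(j-1)k\alpha-kr\beta .
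\end{equation}
Since $N_t(0)=t\beta$, we have $T_0=\binom k2\beta$.

\section{The Corner Points}\label{sec:corner}

The numbers (\ref{eq:corner}) have a simple counting interpretation, which will show that our bounds are tight. Fix $\nu\in[k]$. Let $\mathcal P$ be the multiset in which each $P\subseteq[k]$ with $|P|\leq\nu$ occurs $s^{\nu-|P|}$ times. One may picture each $P$ as a stored symbol that is sent to the nodes in $P$. The multiset has $\alpha_\nu$ members, and $\beta_\nu$ of them contain any given element.

In this section only, set $(\alpha,\beta,B)=(\alpha_\nu,\beta_\nu,B_\nu)$ and
\[ N_t(j)=\sum_{P\in\mathcal P}(|P\cap[t]|-j)_+ , \]
and define $T_j$ and $c_j$ by (\ref{eq:Tc}). Again $T_0=\binom k2\beta$.

\begin{lem}\label{lem:corner}
These numbers satisfy $\alpha_\nu-r\beta_\nu=\binom{k-1}{\nu}$, together with the following.
\begin{enumerate}
\item[(a)] $rN_k(j)+c_j=T_{j-1}-T_j$ for $1\leq j\leq\nu+1$.
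\item[(b)] $tN_{t-1}(j)=(t-1-j)N_t(j)+jN_t(j+1)$ for $1\leq t\leq k$ and $j\geq1$.
\item[(c)] $N_k(j)=T_j=0$ for $j\geq\nu$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Let $\mathcal Q$ consist of $r$ copies of $\mathcal P$ and one copy of every $(\nu+1)$-subset of $[k]$. For each $l\in[k]$ we have an equality of multisets,
\begin{equation}\label{eq:bij}
\{Q\setminus\{l\}:\ l\in Q\in\mathcal Q\}=\{P\setminus\{l\}:\ P\in\mathcal P\}.
\end{equation}
Indeed, a subset of $[k]\setminus\{l\}$ of size $p<\nu$ occurs $rs^{\nu-p-1}$ times on the left and $s^{\nu-p}+s^{\nu-p-1}$ times on the right. A subset of size $\nu$ occurs once on each side.

Counting the members of (\ref{eq:bij}) gives $r\beta_\nu+\binom{k-1}{\nu}=\alpha_\nu$. Hence
\[ c_j=k(\alpha-r\beta)-j(k\alpha-B)=(\nu+1-j)\tbinom{k}{\nu+1}. \]
For $j\leq\nu+1$, the left side of (a) is therefore $\sum_{Q\in\mathcal Q}(|Q|-j)_+$. This sum counts the pairs $(Q,l)$ with $l\in Q$ and $|Q\cap[l-1]|\geq j$. By (\ref{eq:bij}) it also counts the pairs $(P,l)$ with $|P\cap[l-1]|\geq j$, and there are $T_{j-1}-T_j$ of these.

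For (b), fix $P$ and let $p=|P\cap[t]|$. Consider
\[ \sum_{m\in[t]}\big(|(P\cap[t])\setminus\{m\}|-j\big)_+ . \]
It equals $t(p-j)-p$ if $p>j$, and zero otherwise. In both cases it equals $(t-1-j)(p-j)_++j(p-j-1)_+$. Now sum over $P$ and use the symmetry of $\mathcal P$. Part (c) is immediate.
\end{IEEEproof}

\section{Necessary Properties}\label{sec:nec}

\subsection{Approach}
We return to an arbitrary code with linear helpers, and show that identities (a) and (b) hold for it as inequalities.

The first inequality comes from regeneration. Among a set of $k$ nodes, it involves only the messages from each node to its predecessors. For the other $r$ nodes, it involves the messages to all $k$. The second inequality relates these two kinds of terms.

\subsection{A Necessary Property for Exact Regeneration}

\begin{lem}\label{lem:system}
For every integer $j\geq1$,
\begin{equation}\label{eq:system}
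rN_k(j)+c_j\leq T_{j-1}-T_j .
\end{equation}
\end{lem}
\begin{IEEEproof}
Number the nodes $1,\ldots,k+r$ in any order, and write $W_{<l}=(W_1,\ldots,W_{l-1})$. Let $A_i=[i-1]$ for $i\leq k$, and $A_i=[k]$ for $i>k$. For every $i$, choose a subgroup $G_i$ that attains $N^{(i)}(A_i,j)$, and let $Z_i$ be its observation. Put
\[ Z=(Z_1,\ldots,Z_{k+r}),\quad Y_l=(W_{<l},Z),\quad x_l=H(W_l\mid Y_l). \]
The first $k$ nodes determine the codeword, so
\begin{equation}\label{eq:left}
\sum_{l=1}^kx_l=H(W_1,\ldots,W_k\mid Z)\geq B-\sum_i\sz{G_i}.
\end{equation}

Fix $m\leq k$. The content $W_m$ is a function of $W_{<m}$ and the messages $S_{im}$ with $i>m$. By the chain rule,
\[ x_m=\sum_{i>m}I\big(W_m;S_{im}\mid Y_m,(S_{i'm})_{m<i'<i}\big). \]
The variable $Y_i$ determines $W_m$ and all the conditioning in the $i$th term. That term is thus at most $H(S_{im}\mid Z_i)-H(S_{im}\mid Y_i)$. Discard the subtracted entropy when $i>k$, and sum over $m$:
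\begin{equation}\label{eq:ordered}
\sum_{l=1}^kx_l\leq\sum_i\sum_{m\in A_i}H(S_{im}\mid Z_i)-\sum_{l=1}^k\sum_{m\in A_l}H(S_{lm}\mid Y_l).
\end{equation}

Add $(j-1)\sum_lx_l$ to both sides. On the left, use (\ref{eq:left}). On the right, use (\ref{eq:observe}) for the first sum, and for each $l$ apply Lemma~\ref{lem:bl} with $j-1$ in place of $j$. This gives
\begin{align*}
&jB-j\sum_i\sz{G_i}\leq\sum_i\sum_{m\in A_i}\big(\sz{M_{im}}-\sz{M_{im}\cap G_i}\big)\\
&\quad+\sum_{l=1}^k\Big(N^{(l)}(A_l,j-1)+(j-1)\sz{V_l}-\sum_{m\in A_l}\sz{M_{lm}}\Big).
\end{align*}
By the choice of the $G_i$, this is the same as
\begin{align*}
jB+\sum_iN^{(i)}(A_i,j)&\leq\sum_{l=1}^kN^{(l)}(A_l,j-1)\\
&\quad+(j-1)\sum_{l=1}^k\sz{V_l}+\sum_{i>k}\sum_{m=1}^k\sz{M_{im}} .
\end{align*}
Averaging over all orders of the nodes yields
\[ jB+T_j+rN_k(j)\leq T_{j-1}+(j-1)k\alpha+kr\beta , \]
which is (\ref{eq:system}).
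\end{IEEEproof}

\subsection{A Necessary Property at a Single Node}

The next lemma does not involve the code. It is an analogue, for arrangements of subgroups, of the local LYM inequality for families of sets.

\begin{lem}\label{lem:local}
Let $M_1,\ldots,M_t$ be subgroups of a finite abelian group $V$, and define $N(A,j)$ for $A\subseteq[t]$ as in (\ref{eq:N}). Then, for every integer $j\geq1$,
\begin{multline}\label{eq:local}
\sum_{m=1}^tN([t]\setminus\{m\},j)\\
\leq(t-1-j)\,N([t],j)+j\,N([t],j+1).
\end{multline}
\end{lem}

We defer the proof to the Appendix.

\begin{cor}\label{cor:local}
For every integer $j\geq1$,
\begin{equation}\label{eq:summed}
(j+2)T_j-jT_{j+1}\leq(k-1-j)N_k(j)+jN_k(j+1).
\end{equation}
\end{cor}
\begin{IEEEproof}
Averaging (\ref{eq:local}) over the pairs $(i,A)$ gives
\[ tN_{t-1}(j)\leq(t-1-j)N_t(j)+jN_t(j+1) \]
for $1\leq t\leq k$. Sum over $t$, and use $N_0(\cdot)=0$. For $t<k$, the term $N_t(j)$ has coefficient $t+1$ on the left and $t-1-j$ on the right. These differ by $j+2$, and (\ref{eq:summed}) follows.
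\end{IEEEproof}

\textit{Remark:} By Lemma~\ref{lem:corner}(b), the same summation shows that the numbers of Section~\ref{sec:corner} satisfy (\ref{eq:summed}) with equality.

\section{Non-Achievability Beyond the Cascade Tradeoff}\label{sec:non}

\subsection{A Three-Term Recurrence}
Let $1\leq j\leq k-2$. Multiply (\ref{eq:summed}) by $r$, and bound $rN_k(j)$ and $rN_k(j+1)$ by (\ref{eq:system}). With
\[ a_j=k-1-j,\qquad b_j=k+1-j+s(j+2), \]
the result is
\begin{equation}\label{eq:rec}
a_jT_{j-1}-b_jT_j+sj\,T_{j+1}\geq a_jc_j+jc_{j+1}.
\end{equation}
Also, since $N_k(\mu+1)\geq0$, inequality (\ref{eq:system}) gives
\begin{equation}\label{eq:end}
T_\mu-T_{\mu+1}\geq c_{\mu+1}\qquad(\mu\geq0).
\end{equation}

\subsection{Example}
Take $k=5$ and $d=6$, so that $s=1$ and $r=2$. Inequality (\ref{eq:rec}) for $j=1,2$ and inequality (\ref{eq:end}) for $\mu=2$ read
\begin{align*}
3T_0-8T_1+T_2&\geq3c_1+c_2,\\
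2T_1-8T_2+2T_3&\geq2c_2+2c_3,\\
T_2-T_3&\geq c_3 .
\end{align*}
Adding these with weights $1$, $4$ and $31$ gives
\[ 3T_0-23T_3\geq3c_1+9c_2+39c_3 . \]
As $T_0=10\beta$ and $T_3\geq0$, we obtain
\[ 46B\leq145\alpha+180\beta . \]
Modes $2$ and $3$ have $(\alpha,\beta,B)=(16,5,70)$ and $(26,11,125)$, and both meet this bound. At $(\alpha,\beta)=(16,5)$, the cut-set bound (\ref{eq:cutset}) gives only $B\leq73$.

\subsection{The General Bound}
Set $y_0=0$ and $z_1=1$. For $1\leq j\leq k-2$, define
\begin{equation}\label{eq:weights}
y_j=z_j/a_j,\qquad z_{j+1}=b_jy_j-s(j-1)y_{j-1}.
\end{equation}
We claim that
\begin{equation}\label{eq:pos}
z_j>s(j-1)y_{j-1}\geq0\qquad(1\leq j\leq k-1).
\end{equation}
This is clear for $j=1$. If it holds for some $j\leq k-2$, then $y_j>0$, and
\[ z_{j+1}>b_jy_j-z_j=\big(2+s(j+2)\big)y_j>sj\,y_j . \]
So (\ref{eq:pos}) follows by induction. In particular, the numbers
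\[ \lambda_j=z_j+(j-1)y_{j-1}\qquad(1\leq j\leq k-1) \]
are positive.

\begin{thm}\label{thm:edges}
For $0\leq\mu\leq k-2$, every exact-repair code with linear helpers satisfies
\begin{equation}\label{eq:edge}
B\sum_{j=1}^{\mu+1}j\lambda_j\leq k\alpha\sum_{j=1}^{\mu+1}(j-1)\lambda_j+\beta\Big(\binom k2+kr\sum_{j=1}^{\mu+1}\lambda_j\Big).
\end{equation}
Equality holds at $(\alpha_\nu,\beta_\nu,B_\nu)$ for $\nu=\mu+1$, and also for $\nu=\mu$ when $\mu\geq1$.
\end{thm}
\begin{IEEEproof}
Add the inequalities (\ref{eq:rec}) for $j=1,\ldots,\mu$ with weights $y_j$, and (\ref{eq:end}) with weight $z_{\mu+1}$. By (\ref{eq:weights}), the terms $T_1,\ldots,T_\mu$ cancel, leaving
\[ T_0-(z_{\mu+1}-s\mu y_\mu)\,T_{\mu+1}\geq\sum_{j=1}^{\mu+1}\lambda_jc_j . \]
By (\ref{eq:pos}) and $T_{\mu+1}\geq0$, we get $\binom k2\beta\geq\sum_j\lambda_jc_j$. This is (\ref{eq:edge}). Its coefficients are nonnegative, so it remains true when the averages $\alpha$ and $\beta$ are replaced by the storage and bandwidth limits.

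The derivation used (\ref{eq:system}) for $j\leq\mu+1$, inequality (\ref{eq:summed}), and the nonnegativity of $N_k(\mu+1)$ and $T_{\mu+1}$. For $\nu\in\{\mu,\mu+1\}$ with $\nu\geq1$, the numbers of Section~\ref{sec:corner} satisfy each of these with equality, by Lemma~\ref{lem:corner}. Hence they satisfy (\ref{eq:edge}) with equality.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Achievability follows from~\cite[Theorem~1]{cascade} and space sharing.

For the converse, note that (\ref{eq:cutset}) implies $B\leq k\alpha$ and
\begin{equation}\label{eq:last}
B\leq(k-1)\alpha+r\beta .
\end{equation}
Since $\alpha_\nu-r\beta_\nu=\binom{k-1}{\nu}$, inequality (\ref{eq:last}) is tight at mode $k$, and at mode $k-1$ when $k\geq2$. We use it as the inequality with index $\mu=k-1$. Thus, for each $\mu\in\{0,\ldots,k-1\}$, we have a valid inequality with a positive coefficient on $\beta$. It is tight at mode $\mu+1$, and at mode $\mu$ if $\mu\geq1$.

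Let a bar denote division by the file size. We have $\bar\alpha\geq1/k=\bar\alpha_k$. Suppose first that $\bar\alpha\geq\bar\alpha_1$. The inequality with $\mu=0$ does not involve $\alpha$, so it gives $\bar\beta\geq\bar\beta_1$.

Otherwise, $\bar\alpha_{\mu+1}\leq\bar\alpha<\bar\alpha_\mu$ for some $\mu\in[k-1]$. Take the point with first coordinate $\bar\alpha$ on the segment between modes $\mu$ and $\mu+1$. It meets the inequality with index $\mu$ with equality, so its second coordinate is at most $\bar\beta$.
\end{IEEEproof}

\subsection{Codes That Are Allowed to Fail}
Let $B^*(\alpha,\beta)$ be the largest $B$ permitted by (\ref{eq:edge}), (\ref{eq:last}) and $B\leq k\alpha$. It does not depend on $n$.

\begin{cor}
Suppose that one of $2^B$ equally likely files is stored by an arbitrary deterministic encoder, with linear helpers and arbitrary deterministic decoders. Fix $d+1$ nodes. The probability that all reconstructions and all regenerations among these nodes are correct is at most $2^{-(B-B^*(\alpha,\beta))}$.
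\end{cor}
\begin{IEEEproof}
The files for which all these operations are correct have distinct codewords. They form an exact-repair code on $d+1$ nodes with the same helper maps. This subcode may be nonlinear, but Theorem~\ref{thm:edges} applies to it, so it has at most $2^{B^*(\alpha,\beta)}$ members.
\end{IEEEproof}

\section{Arbitrary Helper Functions}\label{sec:general}

Now let $S_{im}$ be any function of $W_i$. Let $\alpha$ and $\beta$ be the averages of $H(W_i)$ and $H(S_{im})$. Replace (\ref{eq:N}) by
\[ N^{(i)}(A,j)=\sup_Z\Big\{\sum_{m\in A}I(S_{im};Z)-jI(W_i;Z)\Big\}, \]
where $Z$ ranges over the outputs of finite channels with input $W_i$. Define $N_t(j)$, $T_j$ and $c_j$ as before. Let $\delta_j$ be the left side of (\ref{eq:summed}) minus its right side. Each $\delta_j$ is an average over the nodes of a quantity that depends only on the law of one node and its outgoing messages.

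\begin{thm}\label{thm:general}
For $0\leq\mu\leq k-2$, every exact-repair code satisfies (\ref{eq:edge}) with $r\sum_{j=1}^{\mu}y_j\delta_j$ added to the right side.
\end{thm}
\begin{IEEEproof}
We first check Lemma~\ref{lem:system}. In its proof, let the $Z_i$ be the outputs of nearly optimal channels, applied independently at the nodes. Replace $\sz{V_i}$, $\sz{M_{im}}$, $\sz{G_i}$ and $\sz{M_{im}\cap G_i}$ by $H(W_i)$, $H(S_{im})$, $I(W_i;Z_i)$ and $I(S_{im};Z_i)$, respectively.

Then (\ref{eq:observe}) is an identity, and Lemma~\ref{lem:bl} holds by definition. Inequality (\ref{eq:left}) holds because independent channels reveal at most $\sum_iI(W_i;Z_i)$ bits about the codeword. The proof of (\ref{eq:ordered}) is unchanged. Letting the channels approach optimality gives (\ref{eq:system}).

We still have $N_t(j)\geq0$ and $T_0=\binom k2\beta$. Inequality (\ref{eq:rec}) now holds with $r\delta_j$ subtracted from its right side, and the proof of Theorem~\ref{thm:edges} gives the claim.
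\end{IEEEproof}

A code that beats the cascade tradeoff must therefore have $\delta_j>0$ for some $j$.

\textit{Remark:} The entropy version of (\ref{eq:local}) is false in general. Let a node store three standard Gaussian variables with pairwise correlation $1/2$, and let these be its three messages. The covariance matrix is at most $2I$, so $N([3],2)=0$ by the entropy form of the Gaussian H\"older inequality~\cite{cdp}. The quantity $N(A,1)$ is the total correlation of the messages in $A$. For $t=3$ and $j=1$, the two sides of (\ref{eq:local}) are then $\frac32\log\frac43>0.62$ and $\frac12$. Fine quantization gives a discrete example.

This example is a single node, not a storage code. Whether nonlinear helper functions can improve the tradeoff for general $(k,d)$ is left open.

\appendix[Proof of Lemma~\ref{lem:local}]

\begin{IEEEproof}
If $j\geq t$, every term of (\ref{eq:local}) is zero. So assume $j\leq t-1$, and put $c=t-j$. For a subgroup $G$, write
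\[ v_j(G)=\sum_{l=1}^t\sz{G\cap M_l}-j\sz G . \]
Let $G_m$ attain $N([t]\setminus\{m\},j)$. The left side of (\ref{eq:local}) is
\begin{equation}\label{eq:L}
L=\sum_{l=1}^t\sum_{m\neq l}\sz{G_m\cap M_l}-j\sum_{m=1}^t\sz{G_m}.
\end{equation}
We will recombine the $G_m$ into subgroups $C_1,\ldots,C_t$ such that
\begin{equation}\label{eq:goal}
L\leq\sum_{a<c}v_j(C_a)+\sum_{a>c}v_{j+1}(C_a).
\end{equation}
The two sums have $t-1-j$ and $j$ terms, so this proves the lemma.

\textit{Extending scalars.} Choose a prime $p>\max\{t,|V|\}$. Let $\zeta$ be a primitive $p$th root of unity, and let $R=\mathbb Z[\zeta]$, which is free of rank $e=p-1$ over $\mathbb Z$. Replace $V$, the $M_l$ and the $G_m$ by their tensor products with $R$. As groups, these are the $e$th powers of the original ones, so $L$ is multiplied by $e$.

The maximum of each $v_j$ is multiplied by at most $e$. To see this, take a subgroup $G\subseteq V^e$. Let $G^{(a)}\subseteq V$ be the set of $a$th coordinates of those elements of $G$ whose earlier coordinates vanish. Then $\sz G=\sum_a\sz{G^{(a)}}$, and $(G\cap M_l^e)^{(a)}\subseteq G^{(a)}\cap M_l$. Hence $v_j(G)\leq\sum_av_j(G^{(a)})$.

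We may therefore assume that $V$, the $M_l$ and the $G_m$ are $R$-modules. Put $\theta_m=\zeta^m$. For $m\neq l$, the difference $\theta_m-\theta_l$ divides $p$ in $R$, so it acts invertibly on $V$.

\textit{The subgroups $C_a$.} For $x=(x_1,\ldots,x_t)\in\bigoplus_mG_m$, define
\[ \varphi_b(x)=\sum_m\theta_m^bx_m,\qquad \theta x=(\theta_1x_1,\ldots,\theta_tx_t). \]
Thus $\varphi_b(\theta x)=\varphi_{b+1}(x)$. Let
\begin{align*}
K_a&=\{x:\ \varphi_b(x)=0\text{ for }0\leq b<a\},\\
K_a^l&=\{x\in K_a:\ x_l=0\},
\end{align*}
and for $a\geq1$ let
\[ C_a=\varphi_{a-1}(K_{a-1}),\qquad C_a^l=\varphi_{a-1}(K_{a-1}^l). \]
The Vandermonde determinants act invertibly, so $K_t=0$ and $K^l_{t-1}=0$. Since $C_a\cong K_{a-1}/K_a$, and likewise for $C_a^l$,
\begin{equation}\label{eq:tails}
\sz{K_b}=\sum_{a=b+1}^t\sz{C_a},\qquad \sz{K_b^l}=\sum_{a=b+1}^{t-1}\sz{C_a^l}.
\end{equation}
In particular, $\sum_m\sz{G_m}=\sum_a\sz{C_a}$. We need three facts.

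First, for $1\leq a\leq t-1$,
\begin{equation}\label{eq:F1}
C_{a+1}\subseteq C_a^l\subseteq C_a .
\end{equation}
The second inclusion is clear. For the first, let $x\in K_a$ and $x'=\theta x-\theta_lx$. Then $x'\in K_{a-1}^l$ and $\varphi_{a-1}(x')=\varphi_a(x)$.

Second,
\begin{equation}\label{eq:F2}
\sum_{m\neq l}\sz{G_m\cap M_l}\leq\sum_{a=1}^{t-1}\sz{C_a^l\cap M_l}.
\end{equation}
Indeed, apply the same construction to the modules $G_m\cap M_l$ with $m\neq l$. The resulting modules lie in $C_a^l\cap M_l$, and by (\ref{eq:tails}) their sizes add up to the left side of (\ref{eq:F2}).

Third, for $0\leq b\leq t-1$,
\begin{equation}\label{eq:F3}
\sum_{l=1}^t\sz{K_b^l}\leq(t-1)\sz{K_b}-b\sz{C_{b+1}} .
\end{equation}
To prove this, let $\Pi$ be the direct sum of the $t$ coordinate projections of $K_b$. Then
\[ \sz\Pi=t\sz{K_b}-\sum_l\sz{K_b^l} . \]
The module $\Pi$ contains $K_b$ and is stable under $\theta$. So, for $a<b$, the module $\Pi\cap K_a$ contains $\theta^{b-a}K_b$, which $\varphi_a$ maps onto $C_{b+1}$. Each of the $b$ successive quotients in the chain
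\[ \Pi=\Pi\cap K_0\supseteq\Pi\cap K_1\supseteq\cdots\supseteq\Pi\cap K_b=K_b \]
therefore has size at least $\sz{C_{b+1}}$. Hence $\sz\Pi\geq\sz{K_b}+b\sz{C_{b+1}}$, which is (\ref{eq:F3}).

\textit{Proof of (\ref{eq:goal}).} We bound the terms on the right of (\ref{eq:F2}) by means of (\ref{eq:F1}). For $a<c$, use $\sz{C_a^l\cap M_l}\leq\sz{C_a\cap M_l}$. For $a\geq c$, use
\[ \sz{C_a^l\cap M_l}\leq\sz{C_{a+1}\cap M_l}+\sz{C_a^l}-\sz{C_{a+1}} . \]
Together with (\ref{eq:tails}), this gives
\[ \sum_{m\neq l}\sz{G_m\cap M_l}\leq\sum_{a\neq c}\sz{C_a\cap M_l}+\sz{K_{c-1}^l}-\sz{K_c}, \]
where $a$ runs over $[t]\setminus\{c\}$. Now take $b=c-1$ in (\ref{eq:F3}), and use $\sz{K_{c-1}}=\sz{K_c}+\sz{C_c}$ and $t-c=j$. We obtain
\[ \sum_{l=1}^t\big(\sz{K_{c-1}^l}-\sz{K_c}\big)\leq j\sz{C_c}-\sz{K_c}. \]
Substituting the last two inequalities in (\ref{eq:L}) yields
\[ L\leq\sum_{a\neq c}v_j(C_a)-\sz{K_c}. \]
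Since $\sz{K_c}=\sum_{a>c}\sz{C_a}$, this is (\ref{eq:goal}).
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{dimakis} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

\bibitem{source} N.~B. Shah, K.~V. Rashmi, P.~V. Kumar and K.~Ramchandran, ``Explicit codes minimizing repair bandwidth for distributed storage,'' arXiv:0908.2984, 2009.

\bibitem{pm} K.~V. Rashmi, N.~B. Shah and P.~V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

\bibitem{cadambe} V.~R. Cadambe, S.~A. Jafar, H.~Maleki, K.~Ramchandran and C.~Suh, ``Asymptotic interference alignment for optimal repair of MDS codes in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

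\bibitem{yebarg} M.~Ye and A.~Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.

\bibitem{interior} N.~B. Shah, K.~V. Rashmi, P.~V. Kumar and K.~Ramchandran, ``Distributed storage codes with repair-by-transfer and non-achievability of interior points on the storage-bandwidth tradeoff,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{tian433} C.~Tian, ``Characterizing the rate region of the $(4,3,3)$ exact-repair regenerating codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~32, 2014.

\bibitem{cascade} M.~Elyasi and S.~Mohajer, ``Cascade codes for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020; arXiv:1901.00911.

\bibitem{moulin} I.~Duursma, X.~Li and H.-P. Wang, ``Multilinear algebra for distributed storage,'' \emph{SIAM J. Appl. Algebra Geom.}, vol.~5, 2021.

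\bibitem{pk} N.~Prakash and M.~N. Krishnan, ``The storage-repair-bandwidth trade-off of exact repair linear regenerating codes for the case $d=k=n-1$,'' arXiv:1501.03983, 2015.

\bibitem{emt} M.~Elyasi, S.~Mohajer and R.~Tandon, ``Linear exact repair rate region of $(k+1,k,k)$ distributed storage systems: A new approach,'' in \emph{Proc. IEEE ISIT}, 2015.

\bibitem{duursma} I.~M. Duursma, ``Shortened regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

\bibitem{layered} C.~Tian, B.~Sasidharan, V.~Aggarwal, V.~A. Vaishampayan and P.~V. Kumar, ``Layered exact-repair regenerating codes via embedded error correction and block designs,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

\bibitem{determinant} M.~Elyasi and S.~Mohajer, ``Determinant coding: A novel framework for exact-repair regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.

\bibitem{tian26} C.~Tian, ``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair regenerating codes,'' arXiv:2611.40189, 2026.

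\bibitem{duursma14} I.~M. Duursma, ``Outer bounds for exact repair codes,'' arXiv:1406.4852, 2014.

\bibitem{mt} S.~Mohajer and R.~Tandon, ``New bounds on the $(n,k,d)$ storage systems with exact repair,'' in \emph{Proc. IEEE ISIT}, 2015.

\bibitem{sasidharan} B.~Sasidharan, N.~Prakash, M.~N. Krishnan, M.~Vajha, K.~Senthoor and P.~V. Kumar, ``Outer bounds on the storage-repair bandwidth tradeoff of exact-repair regenerating codes,'' arXiv:1606.04467, 2016.

\bibitem{christ} M.~Christ, ``The optimal constants in H\"older--Brascamp--Lieb inequalities for discrete commutative groups,'' preprint, 2013.

\bibitem{bj} J.~Bennett and E.~Jeong, ``Fourier duality in the Brascamp--Lieb inequalities,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~173, 2022.

\bibitem{cdp} W.-K. Chen, N.~Dafnis and G.~Paouris, ``Improved H\"older and reverse H\"older inequalities for Gaussian random vectors,'' \emph{Adv. Math.}, vol.~280, 2015.

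\end{thebibliography}

\end{document}
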